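\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PID}{\mathrm{PID}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\OGA}{\mathrm{OGA}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\res}{\mathord{\restriction}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dom}{dom}

\title{The P-ideal dichotomy and the value of $2^{\aleph_1}$}
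\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the P-ideal dichotomy ($\PID$), together with $\bb>\omega_1$, rules out weak Kurepa trees and determines $2^{\aleph_1}$ from the continuum: $2^{\aleph_1}=2^{\aleph_0}$, unless $2^{\aleph_0}$ has cofinality $\omega_1$, in which case $2^{\aleph_1}=(2^{\aleph_0})^+$. In particular, $\PID$ and the Open Graph Axiom ($\OGA$) together imply $2^{\aleph_0}=2^{\aleph_1}$. On the other hand, we show that $\OGA$ is consistent with $2^{\aleph_0}<2^{\aleph_1}$, even in the presence of $\PID$ for $\aleph_1$-generated ideals.
\end{abstract}

\maketitle

A tree of size and height $\omega_1$ is called \emph{weak Kurepa} if it has more than $\aleph_1$ cofinal branches. Such trees exist under $\CH$, and the Proper Forcing Axiom ($\PFA$) refutes them \cite{Ba84}; see also \cite{To81}. Their absence restricts cardinal arithmetic: by an argument of Baumgartner \cite{Ba76}, it implies $2^{\aleph_0}=2^{\aleph_1}$ whenever $2^{\aleph_0}<\aleph_{\omega_1}$. Lambie-Hanson and Stejskalov\'a \cite{LS} showed that the Guessing Model Property makes $2^{\aleph_1}$ as small as K\"onig's theorem allows, whatever the continuum is. They also derived that property from several relativized forms of $\PFA$. One of these is the axiom $\PFA(T^*)$, for which the question about weak Kurepa trees had been raised by Krueger \cite{Kr}.

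The P-ideal dichotomy \cite{AT,To00} is a consequence of $\PFA$ which is consistent with $\CH$. It implies the Singular Cardinal Hypothesis \cite{Vi} and the failure of square principles \cite{To00,TW}. A programme formulated by Raghavan and Todor\v{c}evi\'c \cite{RT} asks which cardinal invariants must exceed $\omega_1$ for $\PID$ to yield the consequences of forcing axioms that contradict $\CH$. A basic such consequence is $2^{\aleph_0}=2^{\aleph_1}$. It follows from $\mathfrak p>\omega_1$, but not from $\bb>\omega_1$ alone. Does it follow from $\PID+\bb>\omega_1$, or at least from $\PID+\OGA$? Do these hypotheses rule out weak Kurepa trees? As far as we know, both questions have been open, and the second one even for $\PID+\mathrm{MA}_{\aleph_1}$.

Here we show that $\PID+\bb>\omega_1$ refutes weak Kurepa trees, and that, with $\cc=2^{\aleph_0}$, it implies
\[
2^{\aleph_1}=\begin{cases}\cc&\text{if }\cf(\cc)\neq\omega_1,\\ \cc^+&\text{if }\cf(\cc)=\omega_1.\end{cases}
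\]
The second case cannot occur under $\OGA$, so $\PID+\OGA$ implies $2^{\aleph_0}=2^{\aleph_1}$. The same method shows that a tree of size and height $\omega_1$ gains no cofinal branch unless $\omega_1$ is collapsed, and that every atomless $\aleph_2$-c.c.\ forcing adds a real. Since $\PFA(T^*)$ implies $\PID$ and $\bb>\omega_1$ \cite{Kr}, we also recover the answer to Krueger's question without guessing models.

The hypothesis $\bb>\omega_1$ cannot be dropped, because $\PID$ is consistent with $\CH$. We prove that $\PID$ cannot be dropped either, nor restricted to $\aleph_1$-generated ideals: this restriction is consistent with $\OGA$, $\cc=\aleph_2$ and an arbitrarily large $2^{\aleph_1}$.

Section~\ref{sec:prelim} collects definitions and quoted results. In Section~\ref{sec:systems} we derive from $\PID+\bb>\omega_1$ a dichotomy for inverse systems, which we apply to trees in Section~\ref{sec:trees} and to cardinal arithmetic in Section~\ref{sec:arith}. Section~\ref{sec:oga} contains the consistency result.

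\section{Preliminaries}\label{sec:prelim}

A preorder is \emph{$\sigma$-directed} if each of its countable subsets has an upper bound. If such a preorder is covered by countably many sets, one of them is cofinal. A \emph{cofinal branch} of a tree is a chain which meets every level. An \emph{outer model} is a transitive model of ZFC which contains $V$ and has the same ordinals; the reader may think of a forcing extension.

\begin{definition}
A \emph{P-ideal} on a set $X$ is an ideal $\I$ of countable subsets of $X$ which contains the finite sets and is $\sigma$-directed under $\subseteq^*$. A set $Y\subseteq X$ is \emph{inside} $\I$ if all its countable subsets are in $\I$, and \emph{orthogonal} to $\I$ if none of its infinite subsets is in $\I$.

$\PID$ states that for every P-ideal $\I$ on a set $X$, either some uncountable set is inside $\I$, or $X$ is a countable union of sets orthogonal to $\I$. We write $\PID_{\aleph_1}$ for its restriction to ideals with a $\subseteq^*$-cofinal subset of size at most $\aleph_1$.
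\end{definition}

\begin{definition}
$\OGA$ states that a graph on a separable metric space whose edge relation is open is either countably chromatic or has an uncountable clique.
\end{definition}

Todor\v{c}evi\'c \cite{To89} proved that $\OGA$ implies $\bb=\aleph_2$. We use $\bb>\omega_1$ in the following form, which is immediate once each $B_k$ is enumerated.

\begin{lemma}\label{lem:b}
Assume $\bb>\omega_1$. Let $|A|\le\aleph_1$, let $B_k$ $(k<\omega)$ be countable sets, and let $F(a,k)\subseteq B_k$ be finite for $a\in A$. Then there are finite $F_k\subseteq B_k$ such that for every $a\in A$ we have $F(a,k)\subseteq F_k$ for all but finitely many $k$.
\end{lemma}

We also need two ZFC theorems of Shelah. The first says that the approachability ideal $I[\lambda]$ contains a stationary set of points of cofinality $\omega_1$.

\begin{theorem}[{\cite[\S1]{Sh93}}]\label{thm:approach}
Let $\lambda>\omega_2$ be regular. There are countable sets $a_\beta\subseteq\beta$ $(\beta<\lambda)$ such that stationarily many $\delta<\lambda$ have a cofinal subset of order type $\omega_1$ all of whose proper initial segments belong to $\{a_\beta:\beta<\delta\}$.
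\end{theorem}

\begin{theorem}[{\cite{Sh94}; see \cite[Theorem 2.23]{AM}}]\label{thm:scale}
Let $\mu$ be singular of cofinality $\omega_1$. There are a continuous increasing sequence $\langle\mu_i:i<\omega_1\rangle$ of uncountable cardinals with supremum $\mu$, and a family of $\mu^+$ functions which is cofinal in $\prod_{i<\omega_1}\mu_i^+$ under strict domination modulo countable sets.
\end{theorem}

\section{Inverse systems}\label{sec:systems}

This section contains the main application of $\PID$. The ideal that we use is modelled on the ideal of null sequences from the work of Balcar, Jech and Paz\'ak \cite{BJP} and Veli\v{c}kovi\'c \cite{Ve} on ccc Boolean algebras. We put it on integer-valued functions, which lets us dispense with the countable chain condition.

\begin{definition}
An \emph{$\aleph_1$-system} consists of a $\sigma$-directed partial order $D$, sets $A_d$ $(d\in D)$ of size at most $\aleph_1$, and maps $\pi_{de}:A_e\to A_d$ $(d\le e)$ such that $\pi_{dd}$ is the identity and $\pi_{de}\circ\pi_{ee'}=\pi_{de'}$. A \emph{thread over} $E\subseteq D$ is a choice of $a_d\in A_d$ $(d\in E)$ such that $\pi_{de}(a_e)=a_d$ whenever $d\le e$ are in $E$.
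\end{definition}

Until Theorem~\ref{thm:threads}, assume $\bb>\omega_1$ and fix an $\aleph_1$-system with all $A_d$ nonempty. Let $X$ be the set of pairs $u=(d,\tau)$ with $d\in D$ and $\tau:A_d\to\omega$. We write $d(u)=d$, and $u^e=\tau\circ\pi_{de}$ for $e\ge d$.

\begin{definition}\label{def:notions}
In each clause, $e$ ranges over the upper bounds of the elements of $D$ involved.
\begin{enumerate}[(i)]
\item $\I$ is the family of countable $B\subseteq X$ for which there is $e$ such that, for every $a\in A_e$, the map $u\mapsto u^e(a)$ is finite-to-one on $B$.
\item $w\preceq u$ if there are $e$ and $c<\omega$ such that $w^e\le u^e+c$ pointwise.
\item For $S\subseteq A_d$ and $m<\omega$, we say that \emph{$u\ge m$ on $S$} if there is $e$ such that $u^e(a)\ge m$ for all $a\in\pi_{de}^{-1}[S]$.
\end{enumerate}
\end{definition}

A witness $e$ can always be replaced by a larger one. Hence countably many statements of these forms have a common witness. In particular, $\I$ is an ideal and $\preceq$ is a preorder.

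\begin{lemma}\label{lem:pideal}
$\I$ is a P-ideal, and $(X,\preceq)$ is $\sigma$-directed.
\end{lemma}
\begin{proof}
Let $B_k\in\I$ $(k<\omega)$ have the common witness $e$. Apply Lemma~\ref{lem:b} to the finite sets $F(a,k)=\{u\in B_k:u^e(a)\le k\}$, $a\in A_e$, and put $B=\bigcup_k(B_k\setminus F_k)$. For $a\in A_e$ and $n<\omega$, the set $\{u\in B:u^e(a)\le n\}$ meets only finitely many of the sets $B_k\setminus F_k$, and each of them in a finite set. So $B\in\I$, and $B_k\subseteq^*B$ for all $k$.

Now let $w_k\in X$ $(k<\omega)$ and take $e$ above every $d(w_k)$. Choose $h\in\omega^\omega$ eventually dominating each of the functions $k\mapsto w_k^e(a)$, $a\in A_e$. Let $\tau(a)$ be the maximum of the finite set $\{0\}\cup\{w_k^e(a):w_k^e(a)>h(k)\}$. Then $w_k^e\le\tau+h(k)$, so $w_k\preceq(e,\tau)$ for all $k$.
\end{proof}

\begin{lemma}\label{lem:inside}
If an uncountable set is inside $\I$, then there is $E\subseteq D$ of size at most $\aleph_1$ over which there is no thread in any outer model with the same $\omega_1$.
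\end{lemma}
\begin{proof}
Let $u_\xi=(d_\xi,\tau_\xi)$ $(\xi<\omega_1)$ be distinct elements of that set, and let $e_\alpha$ witness $\{u_\xi:\xi<\alpha\}\in\I$. Put $E=\{d_\xi:\xi<\omega_1\}\cup\{e_\alpha:\alpha<\omega_1\}$. Given a thread over $E$ in an outer model, define $f(\xi)=\tau_\xi(a_{d_\xi})$. For $\xi<\alpha$ we have $f(\xi)=u_\xi^{e_\alpha}(a_{e_\alpha})$, so $f$ is finite-to-one on every $\alpha<\omega_1^V$. Each fibre of $f$ thus has order type at most $\omega$, and $\omega_1^V$ is countable in the outer model.
\end{proof}

For the next two lemmas, suppose that $Y\subseteq X$ is $\preceq$-cofinal and orthogonal to $\I$.

\begin{definition}
A finite set $S\subseteq A_d$ is an \emph{$m$-trap} if there is $w\in X$ such that no $u\in Y$ with $w\preceq u$ satisfies $u\ge m$ on $S$.
\end{definition}

\begin{lemma}\label{lem:traps}
Let $m<\omega$.
\begin{enumerate}[{\rm(a)}]
\item The empty set is not an $m$-trap.
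\item If $S\subseteq A_e$ is an $m$-trap and $d\le e$, then $\pi_{de}[S]$ is an $m$-trap.
\item If the $m$-traps $S_i\subseteq A_d$ $(i<\omega)$ form a $\Delta$-system with root $R$, then $R$ is an $m$-trap.
\end{enumerate}
\end{lemma}
\begin{proof}
Clause (a) holds because $Y$ is cofinal, and (b) because $u\ge m$ on $\pi_{de}[S]$ implies $u\ge m$ on $S$.

For (c), let $w_i$ witness that $S_i$ is an $m$-trap. Let $v=(d,\tau)$, where $\tau$ equals $m+i$ on $S_i\setminus R$ and $0$ elsewhere. Take $w$ which is $\preceq$-above $v$ and all the $w_i$. Suppose that $u\in Y$, $w\preceq u$ and $u\ge m$ on $R$. There are $e,c$ with $v^e\le u^e+c$, so $u\ge m$ on $S_c\setminus R$, and hence on $S_c$. This contradicts $w_c\preceq u$. So $w$ witnesses that $R$ is an $m$-trap.
\end{proof}

The proof of the next lemma uses Ulam's matrix.

\begin{lemma}\label{lem:exist}
For every $d\in D$ there is $m$ such that $A_d$ contains an $m$-trap.
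\end{lemma}
\begin{proof}
Suppose that this fails for $d$. We may assume $A_d\subseteq\omega_1$. Fix injections $\rho_\xi:\xi\to\omega$ for $\xi<\omega_1$. For $\beta<\omega_1$ let $w_\beta=(d,\tau_\beta)$, where $\tau_\beta(\xi)=\rho_\xi(\beta)$ if $\xi>\beta$, and $\tau_\beta(\xi)=0$ otherwise.

Let $S\subseteq A_d$ be finite and $m<\omega$. As $S$ is not an $m$-trap, for every $\beta$ there is $u_{S,m,\beta}\in Y$ such that $w_\beta\preceq u_{S,m,\beta}$ and $u_{S,m,\beta}\ge m$ on $S$. Choose a countably infinite set $B_{S,m}\subseteq\omega_1$ such that a single constant $c_{S,m}$ witnesses $w_\beta\preceq u_{S,m,\beta}$ for all $\beta\in B_{S,m}$.

Pick $\delta<\omega_1$ such that $B_{S,m}\subseteq\delta$ for all finite $S\subseteq A_d\cap\delta$ and all $m$. Write $A_d\cap\delta$ as the union of a nondecreasing sequence of finite sets $S_i$, and put $B_i=B_{S_i,i}$ and $c_i=c_{S_i,i}$. For $\xi\in A_d\setminus\delta$, the set $\{\beta\in B_i:\rho_\xi(\beta)<c_i+i\}$ is finite. By Lemma~\ref{lem:b} we can choose $\beta_i\in B_i$ so that for every $\xi\in A_d\setminus\delta$,
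\[
\rho_\xi(\beta_i)\ge c_i+i\quad\text{for all but finitely many }i.
\]
Let $u_i=u_{S_i,i,\beta_i}$. Take $e$ witnessing, for all $i$, that $u_i\ge i$ on $S_i$ and that $w_{\beta_i}^e\le u_i^e+c_i$.

Consider $a\in A_e$ and $\xi=\pi_{de}(a)$. If $\xi<\delta$, then for all large $i$ we have $\xi\in S_i$, so $u_i^e(a)\ge i$. If $\xi\ge\delta$, then $u_i^e(a)\ge\rho_\xi(\beta_i)-c_i\ge i$ for all large $i$. Thus $u_i^e(a)\to\infty$ for every $a\in A_e$. Since $A_e\ne\emptyset$, the set $\{u_i:i<\omega\}$ is infinite. It belongs to $\I$ and is contained in $Y$, a contradiction.
\end{proof}

We can now prove the dichotomy.

\begin{theorem}\label{thm:threads}
Assume $\PID$ and $\bb>\omega_1$. For every $\aleph_1$-system, either
\begin{enumerate}[{\rm(i)}]
\item there is a thread over $D$, or
\item there is $E\subseteq D$ of size at most $\aleph_1$ over which there is no thread in any outer model with the same $\omega_1$.
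\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that (ii) fails. Then no $A_d$ is empty. By Lemmas~\ref{lem:pideal} and~\ref{lem:inside} and $\PID$, the set $X$ is a countable union of sets orthogonal to $\I$. One of them, say $Y$, is $\preceq$-cofinal.

There is a single $m$ such that every $A_d$ contains an $m$-trap. Otherwise, choose for each $m$ some $d_m$ without $m$-traps. By Lemma~\ref{lem:traps}(b), an upper bound of the $d_m$ would contradict Lemma~\ref{lem:exist}.

Let $n(d)$ be the least size of an $m$-trap in $A_d$. The function $n$ is nondecreasing by Lemma~\ref{lem:traps}(b), so it is bounded, because $D$ is $\sigma$-directed. Let $n^*$ be its maximum, attained at $d^*$. By Lemma~\ref{lem:traps}(a), $n^*\ge1$.

For $d\ge d^*$, there are only finitely many $m$-traps of size $n^*$ in $A_d$. Indeed, infinitely many would contain an infinite $\Delta$-system, whose root would be a smaller $m$-trap. Let $F_d$ be their union, a finite nonempty set. If $d^*\le d\le e$, then $\pi_{de}$ sends $m$-traps of size $n^*$ to $m$-traps of size $n^*$, so $\pi_{de}[F_e]\subseteq F_d$. By compactness there is a thread over $\{d:d\ge d^*\}$. Projecting it gives a thread over $D$.
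\end{proof}

\section{Weak Kurepa trees}\label{sec:trees}

To apply Theorem~\ref{thm:threads} to a tree, we use the system of possible positions of a new branch.

\begin{theorem}\label{thm:trees}
Assume $\PID$ and $\bb>\omega_1$. Let $T$ be a tree of size and height $\omega_1$. Then $T$ has at most $\aleph_1$ cofinal branches, and it has no further cofinal branch in any outer model with the same $\omega_1$.
\end{theorem}
\begin{proof}
Let $D$ be the set of pairs $d=(\delta,C)$, where $\delta<\omega_1$ and $C$ is a countable set of cofinal branches of $T$, ordered coordinatewise. Let $W_d$ be the set of nodes of height at least $\delta$ which lie on no member of $C$. This set is upward closed, and $W_e\subseteq W_d$ for $d\le e$. Let $A_d$ be the set of minimal elements of $W_d$. For $t\in A_e$, let $\pi_{de}(t)$ be the unique element of $A_d$ below or equal to $t$. This is an $\aleph_1$-system.

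There is no thread $\langle t_d:d\in D\rangle$. Its nodes would be pairwise comparable, since $D$ is directed, and would have unbounded heights. So they would all lie on one cofinal branch $b$, whereas $t_{(0,\{b\})}\notin b$.

Let $E$ be given by Theorem~\ref{thm:threads}(ii), and put $B=\bigcup\{C:(\delta,C)\in E\}$. Then $|B|\le\aleph_1$. Suppose that $b\notin B$ is a cofinal branch in an outer model with the same $\omega_1$, possibly $V$ itself. It has countable intersection with each member of $B$, so it meets $W_d$ for every $d\in E$. The least elements of the sets $b\cap W_d$ form a thread over $E$, a contradiction.
\end{proof}

The first clause below is Todor\v{c}evi\'c's maximality principle, which he obtained in \cite{To82} by specializing trees.

\begin{corollary}\label{cor:max}
Assume $\PID$ and $\bb>\omega_1$.
\begin{enumerate}[{\rm(a)}]
\item If $\cc=\aleph_2$, then a forcing which adds a new subset of $\omega_1$ with all proper initial segments in $V$ collapses $\omega_1$ or $\omega_2$.
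\item Every atomless $\aleph_2$-c.c.\ forcing adds a real.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Enumerate $2^{<\omega_1}$ in $V$ in order type $\omega_2$. If $\omega_1$ and $\omega_2$ are preserved, the restrictions of the new characteristic function lie in a proper initial part of this enumeration. The downward closure of that part is a tree of size $\aleph_1$ in $V$ with a new cofinal branch.

(b) Suppose that the atomless complete $\aleph_2$-c.c.\ Boolean algebra $\mathbb B$ adds no reals. Then it preserves $\omega_1$ and adds no function from $\omega$ to $\omega_1$. Hence its maximal antichains, ordered by refinement, form an $\aleph_1$-system. A generic filter gives a thread, so by Theorem~\ref{thm:threads} there is a thread in $V$. Its elements form a set $G$ of pairwise compatible conditions which meets every maximal antichain. As $\mathbb B$ is atomless, the conditions incompatible with some member of $G$ are dense. A maximal antichain of such conditions misses $G$, a contradiction.
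\end{proof}

\section{Cardinal arithmetic}\label{sec:arith}

We now compute $2^{\aleph_1}$. Passing from trees to cardinal arithmetic by way of meeting numbers follows \cite{Ba76} and \cite{LS}; we include the proofs for completeness.

\begin{definition}
For an infinite cardinal $\kappa$, let $\cov(\kappa)$ be the cofinality of $([\kappa]^{\le\omega},\subseteq)$. A \emph{meeting family} for a set $Z$ is a family of subsets of $Z$ of size at most $\aleph_1$ such that every uncountable subset of $Z$ has uncountable intersection with one of them. Let $m(\kappa)$ be the least size of a meeting family for $\kappa$.
\end{definition}

The next lemma is proved by Viale's method of covering matrices \cite{Vi}. We need it below the continuum as well, a refinement carried out in \cite{LS} for guessing models.

\begin{lemma}\label{lem:cov}
Assume $\PID$. Then $\cov(\kappa)\le\kappa^+$ for every infinite cardinal $\kappa$.
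\end{lemma}
\begin{proof}
We use induction on $\kappa$. The case $\kappa=\omega$ is trivial. If $\cf(\kappa)>\omega$, then countable sets are bounded and the induction hypothesis gives $\cov(\kappa)\le\kappa$. So let $\kappa$ be the supremum of an increasing sequence of uncountable cardinals $\kappa_n$ $(n<\omega)$, and put $\lambda=\kappa^+$. It suffices to prove $\cov(\lambda)\le\lambda$.

Take $\langle a_\beta:\beta<\lambda\rangle$ from Theorem~\ref{thm:approach}. Write each $\beta<\lambda$ as a nondecreasing union of sets $L(n,\beta)$ of size at most $\kappa_n$, with $a_\beta\subseteq L(0,\beta)$. Define recursively
\[
K(n,\beta)=L(n,\beta)\cup\bigcup\{K(n,\alpha):\alpha\in L(n,\beta)\}.
\]
These sets have size at most $\kappa_n$, are nondecreasing in $n$, and have union $\beta$.

For countable $A\subseteq\lambda$, let $J(A,\beta)$ be the family of subsets of $A$ contained in some $K(n,\beta)$. It is nondecreasing in $\beta$, and we claim that it is eventually constant. If not, there is $\delta$ as in Theorem~\ref{thm:approach} such that $J(A,\beta)$ is not eventually constant below $\delta$. Let $c\subseteq\delta$ be the corresponding cofinal set. Since $A\times\omega$ is countable, some initial segment $a_\beta$ of $c$, with $\beta<\delta$, satisfies for all $n$
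\[
A\cap\bigcup_{\alpha\in c}K(n,\alpha)=A\cap\bigcup_{\alpha\in a_\beta}K(n,\alpha)\subseteq K(n,\beta).
\]
Then $J(A,\alpha)\subseteq J(A,\beta)$ for all $\alpha\in c$, a contradiction. Fix $\beta_A>\sup A$ from which $J(A,\beta)$ is constant. A subset of $A$ having finite intersection with every $K(n,\beta_A)$ then has finite intersection with every $K(n,\beta)$.

Let $\I$ consist of the countable subsets of $\lambda$ with this last property. If $A_k\in\I$ $(k<\omega)$ and $A=\bigcup_kA_k$, then $\bigcup_k(A_k\setminus K(k,\beta_A))$ is in $\I$ and almost contains each $A_k$. So $\I$ is a P-ideal. A set of size $\aleph_1$ is bounded in $\lambda$, so it has infinite intersection with some $K(n,\beta)$ and is not inside $\I$. By $\PID$ there is a set $Z$ of size $\lambda$ orthogonal to $\I$.

Every countable $A\subseteq Z$ is contained in some $K(n,\beta_A)$, for otherwise points $\xi_n\in A\setminus K(n,\beta_A)$ would form an infinite member of $\I$. By the induction hypothesis, each $[K(n,\beta)]^{\le\omega}$ has cofinality less than $\kappa$. Hence $[Z]^{\le\omega}$ has cofinality at most $\lambda$.
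\end{proof}

\begin{lemma}\label{lem:meet}
Assume $\PID$, and let $\kappa$ be an uncountable cardinal. Then $m(\kappa)\le\kappa^+$, and $m(\kappa)\le\kappa$ if $\cf(\kappa)\ne\omega_1$.
\end{lemma}
\begin{proof}
We use induction, starting from $m(\omega_1)=1$. If $\cf(\kappa)\ne\omega_1$, then every uncountable subset of $\kappa$ has uncountable intersection with some $\alpha<\kappa$, and the induction hypothesis gives $m(\kappa)\le\kappa$.

Let $\kappa$ be singular of cofinality $\omega_1$; we argue as in Silver's theorem. Take $\langle\mu_i:i<\omega_1\rangle$ and a cofinal family $\mathcal G$ of size $\kappa^+$ from Theorem~\ref{thm:scale}. By Lemma~\ref{lem:cov}, fix cofinal families $\{C_{i,\eta}:\eta<\mu_i^+\}$ in $[\mu_i]^{\le\omega}$. Fix also injections $k_{i,\gamma}:\gamma\to\mu_i$ for $\gamma<\mu_i^+$, and meeting families $\mathcal M_j$ for $\omega_1\times\mu_j$ of size less than $\kappa$. For $g\in\mathcal G$ and $M\in\bigcup_j\mathcal M_j$, put
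\[
N(g,M)=\bigcup\{C_{i,\eta}:\eta<g(i)\text{ and }(i,k_{i,g(i)}(\eta))\in M\}.
\]
There are at most $\kappa^+$ such sets, each of size at most $\aleph_1$. We claim that, together with meeting families for the $\mu_i$ of size less than $\kappa$, they form a meeting family for $\kappa$.

Let $A\subseteq\kappa$ be uncountable. We may assume that each $A\cap\mu_i$ is countable, say $A\cap\mu_i\subseteq C_{i,f(i)}$. Choose $g\in\mathcal G$ with $f(i)<g(i)$ for all large $i$. By Fodor's lemma, there is $j$ such that $k_{i,g(i)}(f(i))<\mu_j$ for uncountably many $i$. Some $M\in\mathcal M_j$ contains uncountably many of the pairs $(i,k_{i,g(i)}(f(i)))$, and then $A\subseteq N(g,M)$.
\end{proof}

These lemmas give the main result of the paper.

\begin{theorem}\label{thm:main}
Assume $\PID$ and $\bb>\omega_1$. Then $2^{\aleph_1}=\cc$ if $\cf(\cc)\ne\omega_1$, and $2^{\aleph_1}=\cc^+$ if $\cf(\cc)=\omega_1$.
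\end{theorem}
\begin{proof}
The tree $2^{<\omega_1}$ has size $\cc$; let $\mathcal M$ be a meeting family for it of size $m(\cc)$. Each element of $2^{\omega_1}$ has uncountably many restrictions in some $M\in\mathcal M$, so it determines a cofinal branch through the downward closure of $M$. That tree has size $\aleph_1$, so it has at most $\aleph_1$ cofinal branches by Theorem~\ref{thm:trees}. Hence $\cc\le2^{\aleph_1}\le m(\cc)\cdot\aleph_1$. Now apply Lemma~\ref{lem:meet}, and K\"onig's theorem if $\cf(\cc)=\omega_1$.
\end{proof}

\begin{corollary}\label{cor:oga}
$\PID+\OGA$ implies $2^{\aleph_0}=2^{\aleph_1}$.
\end{corollary}
\begin{proof}
$\OGA$ implies $\bb>\omega_1$, so it suffices to see that it fails when $\cf(\cc)=\omega_1$. This is known (see \cite{To85}), and we recall the argument. Join $(x,y),(x',y')\in\mathbb R^2$ when $(x-x')(y-y')>0$. Let $\mathcal F$ be the family of closures of cliques and of independent sets of this open graph. It has size $\cc$. Each of its members is a monotone relation, so it meets all but countably many vertical lines in at most one point. Thus fewer than $\cc$ members of $\mathcal F$ cannot cover the plane.

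Write $\mathcal F$ as an increasing union of families $\mathcal F_\xi$ $(\xi<\omega_1)$ of size less than $\cc$, and pick $p_\xi\notin\bigcup\mathcal F_\xi$. The set of the $p_\xi$ is uncountable, but contains no uncountable clique and no uncountable independent set.
\end{proof}

\section{The Open Graph Axiom}\label{sec:oga}

Our aim in this section is to force $\OGA+\PID_{\aleph_1}$ without changing $2^{\aleph_1}$. Since $2^{\aleph_1}$ may exceed $\aleph_2$, bookkeeping is not available, and each step must treat all instances of an axiom at once. The chain condition will come from Shelah's properness isomorphism condition.

\begin{definition}
We call a forcing $\P$ \emph{symmetrically proper} if the following holds for all large regular $\theta$. Let $M_0,M_1\prec H(\theta)$ be countable and contain $\P$, let $h:M_0\to M_1$ be an isomorphism which is the identity on $M_0\cap M_1$, and let $p\in\P\cap M_0$. Then there is an $(M_0,\P)$-generic $q\le p,h(p)$ which forces that $r\in\dot G\leftrightarrow h(r)\in\dot G$ for all $r\in\P\cap M_0$.
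\end{definition}

This implies properness and the $\aleph_2$-p.i.c., whose definition requires the conclusion only for certain pairs of models. So the following is a case of \cite[Chapter VIII, \S2]{Sh98}.

\begin{theorem}\label{thm:pic}
Assume $\CH$. If $\langle\P_\alpha,\dot{\mathbb Q}_\alpha:\alpha<\omega_2\rangle$ is a countable support iteration of symmetrically proper forcings, then $\P_{\omega_2}$ is proper and $\aleph_2$-c.c., and $\P_\alpha$ forces $\CH$ for each $\alpha<\omega_2$.
\end{theorem}

\subsection{One forcing for all open graphs}

Fix a recursive copy $R$ of the Rado graph on $\omega$. Let $U\subseteq2^\omega$ be the compact set of $R$-independent subsets of $\omega$. Call $x,y\in U$ \emph{adjacent} if some element of $x$ is $R$-related to some element of $y$. A set $Z\subseteq U$ is independent exactly when $\bigcup Z\in U$. So $X\subseteq U$ is countably chromatic if and only if there is a countable $A\subseteq U$ such that every $x\in X$ is a subset of a member of $A$.

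Every open graph $(S,E)$ on a separable metric space is isomorphic to an induced subgraph of $U$. Indeed, take a countable base of nonempty open sets $O_n$, and join $m,n$ when $O_m\times O_n\subseteq E$. Embed this countable graph in $R$ as an induced subgraph by a map $\iota$, and send $x\in S$ to $\{\iota(n):x\in O_n\}$. It is therefore enough to verify $\OGA$ for subsets of $U$.

The following forcing is a variant of Todor\v{c}evi\'c's side condition forcing for an open graph, and its properness rests on his argument from \cite{To89}. Note that countable elementary submodels of $H(\omega_1)$ are transitive.

\begin{definition}
$\K$ consists of the finite sets $p$ of triples $(N,x,k)$ such that:
\begin{enumerate}[(i)]
\item $N\prec H(\omega_1)$ is countable, $k<\omega$, and $x\in U$ is not a subset of any member of $U\cap N$;
\item of any two distinct triples in $p$, one belongs to the model of the other;
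\item if $(N,x,k)$ and $(N',x',k)$ are distinct triples in $p$, then $x$ and $x'$ are adjacent.
\end{enumerate}
The order is reverse inclusion.
\end{definition}

\begin{lemma}\label{lem:tuple}
Let $(N_i,x_i,k_i)$ $(i<n)$ list a condition in increasing order. Suppose that $(x_i)_{i<n}$ lies in a closed set $F\subseteq U^n$ coded in $N_0$. Then there is $(y_i)_{i<n}\in F$ with $y_i$ adjacent to $x_i$ for each $i$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The section $F^*=\{y:(x_0,\dots,x_{n-2},y)\in F\}$ is coded in $N_{n-1}$. Let $Z$ be the set of its points with no neighbour in $F^*$. Then $\bigcup Z\in U\cap N_{n-1}$, so $x_{n-1}\notin Z$. Choose $y\in F^*$ and $l\in y$ such that $l$ is $R$-related to an element of $x_{n-1}$. The set
\[
F'=\{\bar z\in U^{n-1}:\exists y'\,((\bar z,y')\in F\text{ and }l\in y')\}
\]
is compact, is coded in $N_0$, and contains $(x_i)_{i<n-1}$. Apply the induction hypothesis to $F'$ and append a witness $y'$.
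\end{proof}

\begin{lemma}\label{lem:K}
$\K$ is symmetrically proper, and it adds an uncountable clique to every $X\subseteq U$ in $V$ which is not countably chromatic.
\end{lemma}
\begin{proof}
Let $M\prec H(\theta)$ be countable, $p\in\K\cap M$ and $N=M\cap H(\omega_1)$. Since $U$ is not countably chromatic, there is a condition $q=p\cup\{(N,x,k)\}$ with $k$ not used in $p$. We show that $q$ is $(M,\K)$-generic.

Let $D\in M$ be dense open, and let $r\le q$ be in $D$. Put $r_0=r\cap M$ and list $r\setminus r_0$ increasingly as $(N_i,x_i,k_i)$ $(i<n)$, so that $N_0=N$. Choose finite $e_i\subseteq x_i$ such that $e_i$ and $e_j$ are adjacent whenever $i\ne j$ and $k_i=k_j$. Let $W$ be the set of $(z_i)_{i<n}$ such that $e_i\subseteq z_i$ for all $i$, and $r_0\cup\{(N_i',z_i,k_i):i<n\}\in D$ for some models $N_i'$. Then $W\in M$ and $(x_i)_{i<n}\in W$.

Apply Lemma~\ref{lem:tuple} to the closure of $W$. As adjacency is open, we get integers $l_i$, each $R$-related to an element of $x_i$, and a tuple $(z_i)_{i<n}\in W$ with $l_i\in z_i$. By elementarity this tuple and its witness $s\in D$ can be taken in $M$. Then $z_i$ is adjacent to $x_j$ whenever $k_i=k_j$, so $s\cup r$ is a condition. This proves genericity. An isomorphism between countable elementary submodels fixes all hereditarily countable sets, so $\K$ is symmetrically proper.

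Finally, let $X$ be as in the statement and let $C\subseteq U$ be countable. Any condition $p$ extends to one containing a triple $(N,x,k)$ with $x\in X\setminus C$: take $N$ containing $p$ and $C$, and a new $k$. By properness, uncountably many points of $X$ occur in the generic filter. Uncountably many of them occur with the same $k$, and these form a clique.
\end{proof}

\subsection{One forcing for all P-ideals on $\omega_1$}

We use the promises of Abraham and Todor\v{c}evi\'c \cite{AT}, allowing each promise to involve finitely many ideals. This is in the spirit of Shelah's simultaneous specialization of Aronszajn trees \cite[Chapter VIII]{Sh98}.

Let $\J$ be the set of P-ideals on $\omega_1$ for which $\omega_1$ is not a countable union of orthogonal sets. For finite nonempty $F\subseteq\J$, let $\Pi F$ be the product of the ideals in $F$. Inclusions and Boolean operations in $\Pi F$ are coordinatewise, and \emph{cofinal} refers to $\subseteq^*$. Since $\Pi F$ is $\sigma$-directed, we have:
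\begin{itemize}
\item[$(\star)$] If $\A\subseteq\Pi F$ is cofinal and $B\in\Pi F$, then there is $B'\subseteq B$ with $B\subseteq^*B'$ such that $\{A\in\A:B'\subseteq A\}$ is cofinal.
\end{itemize}

\begin{definition}
A \emph{promise on $F$} is a nonempty set $\A\subseteq\Pi F$. A function $x$ with $F\subseteq\dom(x)$ \emph{fulfils} $\A$ if $\A[x]=\{A\in\A:x\res F\subseteq A\}$ is cofinal.

$\L$ consists of the pairs $p=(x_p,\Gamma_p)$, where $x_p$ is a function on a countable subset of $\J$ with $x_p(I)\in I$, and $\Gamma_p$ is a countable set of promises fulfilled by $x_p$. We let $q\le p$ if $\Gamma_q\supseteq\Gamma_p$, $\dom(x_q)\supseteq\dom(x_p)$, and $x_q(I)$ end-extends $x_p(I)$ for all $I\in\dom(x_p)$.
\end{definition}

\begin{lemma}\label{lem:step}
Let $M\prec H(\theta)$ be countable, $p\in\L\cap M$, and $D\in M$ dense open. Let $F\subseteq\dom(x_p)$ be finite and nonempty, and let $b\in\Pi F$ almost contain every member of $\Pi F\cap M$. Then there is $q\le p$ in $D\cap M$ with $x_q\res F\subseteq(x_p\res F)\cup b$.
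\end{lemma}
\begin{proof}
Suppose not. Let $\A\in M$ be the set of $A\in\Pi F$ such that $x_p\res F\subseteq A$ and no $q\le p$ in $D$ has $x_q\res F\subseteq A$. For $B\in\Pi F\cap M$, the tuple $A=(x_p\res F)\cup(B\cap b)$ is in $M$ and almost contains $B$. By elementarity $A\in\A$, and by elementarity again $\A$ is cofinal. So $(x_p,\Gamma_p\cup\{\A\})$ is a condition. It has no extension in $D$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:L}
$\L$ is symmetrically proper. For every $I\in\J$ it adds an uncountable subset of $\omega_1$ all of whose proper initial segments are in $I$.
\end{lemma}
\begin{proof}
Let $M_0,M_1,h,p$ be given. For $I\in\J\cap M_0$ we have $I\cap M_0=h(I)\cap M_1$. So we can choose $b_0(I)\in I\cap h(I)$ almost containing every member of $I\cap M_0$. Enumerate the dense open sets in $M_0$ as $D_n$, and the promises in $M_0$ as $\A_n$, with each promise listed infinitely often. Write $\J\cap M_0$ as a nondecreasing union of finite sets $F_n$ such that $\A_n$ is a promise on a subset of $F_n$.

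We define a descending sequence of conditions $p_n\in M_0$, starting with $p_0=p$, and successive finite shrinkings $b_n$ of $b_0$. At step $n$, add empty coordinates to $p_n$ so that $F_n\subseteq\dom(x_{p_n})$. If $\A_n\notin\Gamma_{p_n}$, put $b_{n+1}=b_n$. Otherwise, let $\A_n$ be a promise on $F$. Applying $(\star)$ twice, remove finitely many points from $b_n$ to obtain $b_{n+1}$ such that both
\[
\{A\in\A_n[x_{p_n}]:b_{n+1}\res F\subseteq A\}
\quad\text{and}\quad
\{A\in h(\A_n)[x_{h(p_n)}]:\forall I\in F\ \, b_{n+1}(I)\subseteq A(h(I))\}
\]
are cofinal in their respective products. By Lemma~\ref{lem:step}, choose $p_{n+1}\le p_n$ in $D_n\cap M_0$ whose new points at each $I\in F_n$ lie in $b_{n+1}(I)$.

For $I\in\J\cap M_0$, put $x(I)=x(h(I))=\bigcup_nx_{p_n}(I)$. This is well defined because $h$ is injective and is the identity on $M_0\cap M_1$. For $I\in F_n$ we have $x(I)\subseteq x_{p_n}(I)\cup b_{n+1}(I)$. Hence $x(I)\in I\cap h(I)$, and $x$ fulfils every promise in $\Gamma=\bigcup_n(\Gamma_{p_n}\cup\Gamma_{h(p_n)})$. So $q=(x,\Gamma)$ is a condition below every $p_n$ and every $h(p_n)$. It is $(M_0,\L)$-generic. For $r\in\L\cap M_0$, some $p_n$ extends $r$ or is incompatible with $r$, and $h(p_n)$ bears the same relation to $h(r)$. Thus $q$ is as required.

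For the last assertion, it suffices to extend a given $p$ by an arbitrarily large point at coordinate $I$. We may assume $I\in\dom(x_p)$. For each promise $\A\in\Gamma_p$ involving $I$, let $Z_\A$ be the set of $\xi$ for which $\{A\in\A[x_p]:\xi\in A(I)\}$ is not cofinal. By $(\star)$, $Z_\A$ is orthogonal to $I$. As $I\in\J$, there are arbitrarily large $\xi<\omega_1$ outside all the $Z_\A$. Any such $\xi$ above $\sup x_p(I)$ can be added to $x_p(I)$.
\end{proof}

\subsection{The model}

\begin{theorem}\label{thm:model}
Assume $\CH$. There is a proper $\aleph_2$-c.c.\ forcing which preserves the value of $2^{\aleph_1}$ and forces $\OGA$, $\PID_{\aleph_1}$ and $\cc=\aleph_2$.
\end{theorem}
\begin{proof}
Iterate with countable support for $\omega_2$ steps, using $\K$ at stages of cofinality $\omega_1$ and $\L$ at all other stages. Theorem~\ref{thm:pic} applies. Let $G$ be generic and $V_\alpha=V[G\cap\P_\alpha]$. Every subset of $\omega_1$ in $V[G]$ lies in some $V_\alpha$ with $\alpha<\omega_2$, so $\cc\le\aleph_2$ in $V[G]$. If $\cf(\alpha)=\omega_1$, every real of $V_\alpha$ appears at an earlier stage.

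Let $\lambda=(2^{\aleph_1})^V$. Under $\CH$ both iterands have size at most $2^{\aleph_1}$. Since $\lambda^{\aleph_1}=\lambda$, counting nice names shows inductively that each $\P_\alpha$ $(\alpha\le\omega_2)$ has a dense subset of size at most $\lambda$ and forces $2^{\aleph_1}=\lambda$.

To verify $\OGA$, let $\dot X$ name a subset $X$ of $U$ which is forced not to be countably chromatic. For each $\beta<\omega_2$, fix $\aleph_1$ many $\P_\beta$-names enumerating $U\cap V_\beta$. By $\CH$ in $V_\beta$ and the $\aleph_2$-c.c., there is $f:\omega_2\to\omega_2$ in $V$ such that:
\begin{itemize}
\item the membership of each of these names in $\dot X$ is decided by a maximal antichain contained in $\P_{f(\beta)}$;
\item it is forced that for every countable $A\subseteq U$ in $V_\beta$, some element of $X\cap V_{f(\beta)}$ is a subset of no member of $A$.
\end{itemize}
Let $\alpha$ have cofinality $\omega_1$ and be closed under $f$. Then $X\cap V_\alpha$ belongs to $V_\alpha$ and is not countably chromatic there. By Lemma~\ref{lem:K}, it has an uncountable clique in $V_{\alpha+1}$. So $\OGA$ holds, and hence $\cc=\aleph_2$.

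Now let $\I\in V[G]$ be a P-ideal with a cofinal family $\{B_\xi:\xi<\omega_1\}$. The complement of $\bigcup_\xi B_\xi$ is orthogonal to $\I$, so we may assume that $\I$ is an ideal on $\omega_1$. Take a successor ordinal $\alpha$ with $\langle B_\xi:\xi<\omega_1\rangle\in V_\alpha$. In $V_\alpha$, the sets almost contained in some $B_\xi$ form a P-ideal $I$. A set orthogonal to $I$ meets each $B_\xi$ finitely, so it is orthogonal to $\I$. Thus, if $I\notin\J$ in $V_\alpha$, the second alternative of $\PID$ holds for $\I$. If $I\in\J$, Lemma~\ref{lem:L} gives an uncountable set inside $\I$.
\end{proof}

Starting from a model of $\CH$ with many Cohen subsets of $\omega_1$, we obtain the following.

\begin{corollary}
If ZFC is consistent, then so is $\OGA+\PID_{\aleph_1}+2^{\aleph_0}=\aleph_2<2^{\aleph_1}$, with $2^{\aleph_1}$ arbitrarily large.
\end{corollary}

\section{Concluding remarks and questions}

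Our proof of Theorem~\ref{thm:main} gives no information when $\bb=\omega_1$, since $\bb>\omega_1$ is what makes the ideal of Definition~\ref{def:notions} a P-ideal. Does $\PID+\CH$ imply $2^{\aleph_1}=\aleph_2$? We also do not know whether the second case of Theorem~\ref{thm:main} can occur. Is $\PID+\bb>\omega_1$ consistent with $\cf(\cc)=\omega_1$?

Under $\PID$, every weakly distributive ccc complete Boolean algebra is a Maharam algebra \cite{BJP,Ve}. In view of Corollary~\ref{cor:max}(b), does $\PID+\bb>\omega_1$ imply that every weakly distributive $\aleph_2$-c.c.\ complete Boolean algebra is a product of Maharam algebras?

\begin{thebibliography}{99}

\bibitem{AM} U. Abraham and M. Magidor, \emph{Cardinal arithmetic}, Handbook of Set Theory, Springer, 2010, 1149--1227.

\bibitem{AT} U. Abraham and S. Todor\v{c}evi\'c, \emph{Partition properties of $\omega_1$ compatible with CH}, Fund. Math. 152 (1997), 165--181.

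\bibitem{BJP} B. Balcar, T. Jech and T. Paz\'ak, \emph{Complete ccc Boolean algebras, the order sequential topology, and a problem of von Neumann}, Bull. London Math. Soc. 37 (2005), 885--898.

\bibitem{Ba76} J. E. Baumgartner, \emph{Almost-disjoint sets, the dense set problem and the partition calculus}, Ann. Math. Logic 9 (1976), 401--439.

\bibitem{Ba84} J. E. Baumgartner, \emph{Applications of the proper forcing axiom}, Handbook of Set-Theoretic Topology, North-Holland, 1984, 913--959.

\bibitem{Kr} J. Krueger, \emph{A forcing axiom for a non-special Aronszajn tree}, Ann. Pure Appl. Logic 171 (2020), 102820.

\bibitem{LS} C. Lambie-Hanson and \v{S}. Stejskalov\'a, \emph{Guessing models, trees, and cardinal arithmetic}, Israel J. Math. (2025).

\bibitem{RT} D. Raghavan and S. Todor\v{c}evi\'c, \emph{Combinatorial dichotomies and cardinal invariants}, Math. Res. Lett. 21 (2014), 379--401.

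\bibitem{Sh93} S. Shelah, \emph{Advances in cardinal arithmetic}, Finite and Infinite Combinatorics in Sets and Logic, Kluwer, 1993, 355--383.

\bibitem{Sh94} S. Shelah, \emph{Cardinal Arithmetic}, Oxford University Press, 1994.

\bibitem{Sh98} S. Shelah, \emph{Proper and Improper Forcing}, 2nd ed., Springer, 1998.

\bibitem{To81} S. Todor\v{c}evi\'c, \emph{Some consequences of $\mathrm{MA}+\neg\mathrm{wKH}$}, Topology Appl. 12 (1981), 187--202.

\bibitem{To82} S. Todor\v{c}evi\'c, \emph{Some combinatorial properties of trees}, Bull. London Math. Soc. 14 (1982), 213--217.

\bibitem{To85} S. Todor\v{c}evi\'c, \emph{Remarks on chain conditions in products}, Compositio Math. 55 (1985), 295--302.

\bibitem{To89} S. Todor\v{c}evi\'c, \emph{Partition Problems in Topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.

\bibitem{To00} S. Todor\v{c}evi\'c, \emph{A dichotomy for P-ideals of countable sets}, Fund. Math. 166 (2000), 251--267.

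\bibitem{TW} V. Torres-P\'erez and L. Wu, \emph{The P-ideal dichotomy and the failure of two-cardinal square principles}, arXiv:2611.05198.

\bibitem{Ve} B. Veli\v{c}kovi\'c, \emph{ccc forcing and splitting reals}, Israel J. Math. 147 (2005), 209--220.

\bibitem{Vi} M. Viale, \emph{A family of covering properties}, Math. Log. Q. 54 (2008), 221--238.

\end{thebibliography}

\end{document}
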